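\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\E}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Asymptotic expansions and Riemann sums:\\ the exact class of admissible functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the functions $h$ for which the asymptotic expansion of $\E[h(W)]$, where $W$ is a sum of independent random variables, holds with a remainder of Lyapunov order under moment conditions alone. When there is at least one correction term, it is necessary and sufficient that the Riemann sums of $h$ against the normal density converge at the same speed. We also show how far this criterion remains valid without correction terms.
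\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent centered random variables whose variances $\sigma_i^2$ add up to one. Let $W$ be their sum and $\phi$ the standard normal density. Stein's method compares $\E[h(W)]$ with $\int h\phi$ through the solution $f_h$ of $xf(x)-f'(x)=h(x)-\int h\phi$. Iterating this comparison with the zero bias transformation of Goldstein and Reinert \cite{GR}, Jiao \cite[Theorems 1.2 and 3.5]{Ji} obtained for every $N\ge0$ a decomposition
\[\E[h(W)]=C_N(h)+e_N(h),\]
in which $C_N(h)$ is the Edgeworth expansion with $N$ correction terms. The function $h$ belongs to a space $\mathcal H^N_{\alpha,p}$ with $0<\alpha\le1$ and $p\ge0$: apart from finitely many jumps, $h^{(N)}$ is $\alpha$-H\"older with a constant growing like $|x|^p$. For i.i.d.\ summands with $N+\alpha+p+2$ moments, the estimates of \cite{Ji} give $e_N(h)=O(n^{-(N+\alpha)/2})$ (see Remark \ref{rem:exp}).

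Expansions in which regularity of $h$ replaces Cram\'er's condition go back to Hipp \cite{Hi} and G\"otze and Hipp \cite{GH}, who obtain $o$-estimates for differentiable functions. Barbour \cite{Ba} proved Lyapunov bounds for functions with H\"older derivatives. Later work includes \cite{Bo,BCP}, and \cite{FL} for non-smooth functions under structural assumptions on the summands. These results give sufficient conditions on $h$. Minimal smoothness is also the subject of \cite{BPS}, which we have not been able to consult. We know of no earlier condition on an individual function that is both necessary and sufficient, and our purpose is to give one.

Throughout, $s=N+\alpha$ with $0<\alpha\le1$, and $q\ge s+2$. Put
\[L_t=\sum_{i=1}^n\E[|X_i|^t],\qquad L=L_{s+2}+L_q,\qquad |h|_q=\sup_x\frac{|h(x)|}{(1+|x|)^q}.\]
We consider real Borel functions with $|h|_q<\infty$. This is exactly the condition for $\E[h(W)]$ to exist whenever $L<\infty$. Write $g=h\phi$ and $\hat g(\xi)=\int g(x)e^{-\ii\xi x}dx$, and let
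\[\Delta_d(a)=d\sum_{j\in\Z}g(a+jd)-\int g\]
be the error of the Riemann sum with mesh $d$ and offset $a$. We compare the quantities
\[\mathcal K(h)=\sup\frac{|e_N(h)|}{L},\qquad
\rho_s(h)=\sup_{0<d\le1,\ a\in\R}\frac{|\Delta_d(a)|}{d^s},\qquad
[h]_s=\sup_\xi|\xi|^s|\hat g(\xi)|,\]
where the first supremum is over all $n$ and all families $(X_i)$ with $L<\infty$. Consider the following properties.
\begin{enumerate}[(a)]
\item $\mathcal K(h)<\infty$.
\item $h$ is continuous, and for every centered $Z$ of variance one with $\E[|Z|^q]<\infty$, one has $e_N(h)=O(n^{-s/2})$ when the $X_i$ are distributed as $Z/\sqrt n$.
\item The same as (b), but only for those $Z$ which take three equally spaced values.
\item $\rho_s(h)<\infty$.
\item $h$ is continuous and $[h]_s<\infty$.
\end{enumerate}

\begin{Thm}\label{thm:main}
Let $N\ge1$ and $|h|_q<\infty$. Then {\rm(a)--(e)} are equivalent. When they hold,
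\[|h|_q+\mathcal K(h)\ \asymp\ |h|_q+\rho_s(h)\ \asymp\ |h|_q+[h]_s,\]
with constants depending only on $s$ and $q$. In particular, for every continuous $h$,
\[|\E[h(W)]-C_N(h)|\le C_{s,q}\,\big(|h|_q+[h]_s\big)\,(L_{s+2}+L_q).\]
\end{Thm}

Thus three-point lattice laws are the only obstruction to the expansion. The admissible class contains $\mathcal H^N_{\alpha,p}$, for which $\max(s+2,s+p)$ moments suffice. It is larger than what a modulus of smoothness can detect: for $\alpha\le1/2$ it contains functions whose $N^{\rm th}$ derivative is not even a measure (Section \ref{sec:ex}).

It is natural to ask whether (a) and (d) remain equivalent for $N=0$, that is, for $0<s\le1$. The next two theorems answer this question.

\begin{Thm}\label{thm:zero}
Let $N=0$ and $|h|_q<\infty$. Each of {\rm(a)}, {\rm(b)}, {\rm(c)} implies {\rm(d)}. Assume in addition that $g$ is H\"older continuous of some positive order.
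\begin{enumerate}[1)]
\item If $s=1$, then {\rm(a)--(d)} are equivalent.
\item If $s<1$, then {\rm(d)} implies $|e_0(h)|\le C_h\big(L_q+L_{s+2}\log^3(2+1/L_{s+2})\big)$, with $C_h$ independent of the summands.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{thm:counter}
In both assertions, the $X_i$ are distributed as $Z/\sqrt n$.
\begin{enumerate}[1)]
\item For every positive sequence $t_n\to0$, there are a bounded $Z$ and a continuous compactly supported $h$ such that $\rho_1(h)<\infty$ and $\limsup|e_0(h)|/t_n=\infty$.
\item For every $s\in(0,1)$, there are a four-point $Z$ and a bounded $h$, with $g$ H\"older continuous, such that $\rho_s(h)<\infty$ and $\limsup n^{s/2}|e_0(h)|=\infty$.
\end{enumerate}
\end{Thm}

So neither the regularity assumption nor the logarithmic factor can simply be deleted from Theorem \ref{thm:zero}. We do not determine the best power of the logarithm. We also have no exact criterion for $s<1$, or for $s=1$ without the H\"older assumption.

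The main difficulty is that (e) is a cancellation property of the particular product $h\phi$, so that absolute values cannot be taken early. We write $1/\phi$ as a mixture of exponentials and show that the characteristic function of $W$ has a Gaussian profile of variance one near each of its significant peaks. The error is then essentially a sum of values of $\hat g$ at these peaks (Proposition \ref{pro:res}). The role of such peaks for lattice laws is due to Esseen \cite{Es}; see \cite{DH} for non-identically distributed integer variables. Our use of their approximate additivity borrows from \cite{Ha,NV,KS}. The equivalence of (d) and (e) is an elementary converse theorem for the trapezoidal rule, in the spirit of \cite{RS}.

Section 2 identifies $C_N(h)$ and states two estimates of the Laplace transform. Section 3 studies the admissible functions and proves necessity. Section 4 contains the error estimations and examples. The proofs of the two estimates and of Theorem \ref{thm:counter} are in the Appendix. Unless stated otherwise, constants depend only on $s$, $q$ and the H\"older exponent $\gamma$ introduced below.

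\section{Cumulants and formal expansion}

Let $\kappa_j$ be the cumulants of $W$. Define $P_0,\dots,P_N$ by
\begin{equation}\label{eq:gen}
\exp\Big(\sum_{j=1}^N\frac{\kappa_{j+2}}{(j+2)!}z^{j+2}t^j\Big)=\sum_{j=0}^NP_j(z)t^j+O(t^{N+1}).
\end{equation}
Let $Q_j$ be obtained from $P_j$ by replacing each $z^m$ with the monic Hermite polynomial $H_m$. With $p_N=\sum_{j\le N}P_j$ and $Q=\sum_{j\le N}Q_j$, we set
\[C_N(h)=\int gQ,\qquad\text{so that}\qquad C_N(e^{z\,\cdot})=e^{z^2/2}p_N(z).\]

This agrees with the recursive definition in \cite{Ji}. There the coefficient of $C_{N-j}(f_h^{(j+1)})$ is that of $z^j$ in $\sum_i\sigma_i^2(M_i^*/M_i-1)$, where $M_i$ and $M_i^*$ are the formal moment series of $X_i$ and of its zero bias transform. It equals $\kappa_{j+2}/(j+1)!$, because $\sigma_i^2zM_i^*=M_i'$. Integration by parts gives $\int f_h^{(j+1)}H_m\phi=(m+j+2)^{-1}\int hH_{m+j+2}\phi$. The recursion therefore amounts to $p_N(0)=1$ and $p_N'=\sum_{j=1}^N\frac{\kappa_{j+2}}{(j+1)!}z^{j+1}p_{N-j}$, which follows by differentiating \eqref{eq:gen} in $z$.

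We shall use the parameters
\[\eps=L_{s+2}^{1/s},\qquad r=\min(s,1),\qquad\tau=\eps^{r/3},\qquad\ell=\log(1/\eps).\]
H\"older's inequality gives $L_{t+2}\le\eps^t$ for $0\le t\le s$. Hence $L_{2+r}\le\tau^3$ and $|\kappa_{j+2}|\le C\eps^j$ for $j\le N$. The polynomial $Q_j$ has degree at most $3j$ and coefficients $O(\eps^j)$.

Write $\E_0[Y]=\E[Y\ind_{\{\max_i|X_i|\le1\}}]$, and put
\[F(z)=\E_0[e^{zW}],\qquad f(\xi)=\E[e^{\ii\xi W}].\]
Let $X_i^s=X_i-X_i'$, with $X_i'$ an independent copy of $X_i$, and let $\Pi$ be one half of the sum of the laws of the $X_i^s$. Define
\[D(\xi)=\int(1-\cos\xi x)\,\Pi(dx)=\frac12\sum_i\big(1-|\E[e^{\ii\xi X_i}]|^2\big).\]
Then $|f|\le e^{-D}$, $\int x^2\,\Pi(dx)=1$ and $\int|x|^{2+r}\,\Pi(dx)\le4\tau^3$. The next two lemmas are proved in Appendix A. The first is of a classical type.

\begin{Lem}\label{lem:low}
If $\eps$ is small enough, $|\mathrm{Re}\,z|=1$ and $|z|\le\tau^{-1/2}$, then
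\[|e^{-z^2/2}F(z)-p_N(z)|\le C\eps^s|z|^{3N+3}.\]
\end{Lem}

\begin{Lem}\label{lem:key}
Fix $B>0$. If $\eps$ is small enough in terms of $s$ and $B$, then for all $\xi\in\R$ and all complex $z$ with $|z|\le B\sqrt\ell$,
\[\big|e^{-z^2/2-\ii zD'(\xi)}F(z+\ii\xi)-f(\xi)\big|\le\tau^{1/2}e^{-D(\xi)/2}.\]
In particular, $|F(u+\ii\xi)|\le2e^{u^2/2-D(\xi)/2}$ for real $u$ with $|u|\le B\sqrt\ell$.
\end{Lem}

\section{Admissible function space}

We first justify the growth condition. If $|h(x_k)|\ge2^k(1+|x_k|)^q$ for all $k\ge1$, put mass $c2^{-k}(1+|x_k|)^{-q}$ at $x_k$, and use two more atoms to adjust the mean and the variance. This gives $Z$ with $\E[|Z|^q]<\infty$ and $\E[|h(Z)|]=\infty$.

From now on $|h|_q<\infty$, so that each derivative of $\hat g$ is bounded by a multiple of $|h|_q$. The Landau--Kolmogorov inequality on an interval of length $\eta\le1$ then gives, for $k<M$,
\begin{equation}\label{eq:landau}
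|\hat g^{(k)}(\xi)|\le C_M\Big(\eta^{-k}\sup_{[\xi,\xi+\eta]}|\hat g|+\eta^{M-k}|h|_q\Big).
\end{equation}

\begin{Lem}\label{lem:riem}
\begin{enumerate}[1)]
\item One has $[h]_s\le C(|h|_q+\rho_s(h))$.
\item Let $s>1$ and $[h]_s<\infty$. Then $h$ equals almost everywhere a continuous function $\tilde h$, and $\rho_s(\tilde h)\le C[h]_s$. The function $\tilde h\phi$ is H\"older of order $\min(1,\frac{s-1}2)$, with constant at most $C(|h|_q+[h]_s)$. Moreover, $\rho_s(h)<\infty$ only if $h=\tilde h$ everywhere.
\item Let $\nu$ be a finite measure, $\mu$ a Lipschitz function supported in $[-1,1]$, $K>0$ and $\omega\ge2\pi$. Then
\[\Big|\sum_{k\ne0}\mu(k/K)\,\hat g(k\omega)\int e^{\ii k\omega x}\nu(dx)\Big|\le C\,\mathrm{Lip}(\mu)\,\nu(\R)\,\rho_s(h)\,\omega^{-s}.\]
\end{enumerate}
\end{Lem}
\begin{proof}
Put $\omega=2\pi/d$. The $d$-periodic function $\Delta_d$ has mean zero, and its other Fourier coefficients are $\hat g(k\omega)$. This proves 1).

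In 2), the properties of $\tilde h$ follow from Fourier inversion and Poisson summation. Let $u=h-\tilde h$ and $x\in\R$. Since $u$ vanishes almost everywhere,
\begin{equation}\label{eq:null}
\text{for almost every }d>0,\qquad u(x+kd)=0\quad\text{for all integers }k\ne0.
\end{equation}
If $\rho_s(h)<\infty$, it follows that $d\,|u(x)|\phi(x)=O(d^s)$ along a sequence $d\to0$. Hence $u(x)=0$.

For 3), the Cauchy--Schwarz inequality and Plancherel's formula give $\|\hat\mu\|_{L^1}\le C\,\mathrm{Lip}(\mu)$. So the coefficient of $\hat g(k\omega)$ equals $\int e^{\ii k\omega a}\nu'(da)$ for a complex measure $\nu'$ on $\R/d\Z$ of total variation at most $C\,\mathrm{Lip}(\mu)\nu(\R)$. This measure has a trigonometric polynomial as density. The sum is therefore $\int\Delta_d\,d\nu'$.
\end{proof}

For $(b,v)\in\mathcal R=[-\frac14,\frac14]\times[\frac32,2]$, let $Z_{b,v}$ take the values $b\pm v$ with probabilities $\frac12\big((1+b^2)/v^2\mp b/v\big)$, and the value $b$ otherwise. It is centered with variance one, and its three probabilities are bounded below on $\mathcal R$. In the rest of this section the $X_i$ are distributed as $Z_{b,v}/\sqrt n$. Then $W\in b\sqrt n+d\Z$, where $d=v/\sqrt n$. We need a uniform version of the classical local expansion.

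\begin{Lem}\label{lem:local}
For $n$ large, uniformly in $(b,v)\in\mathcal R$ and $x\in b\sqrt n+d\Z$,
\[\proba(W=x)=d\,\phi(x)Q(x)+O(d^{N+2}e^{-|x|}).\]
\end{Lem}
\begin{proof}
Apply Lemmas \ref{lem:low} and \ref{lem:key} with $s=N+1$. Here $\eps\asymp d$ and $\E_0=\E$. For $u=\pm1$ and $z=u+\ii\xi$,
\[e^{ux}\proba(W=x)=\frac d{2\pi}\int_{-\pi/d}^{\pi/d}F(z)e^{-\ii\xi x}d\xi,\qquad
e^{ux}\phi(x)Q(x)=\frac1{2\pi}\int_\R e^{z^2/2}p_N(z)e^{-\ii\xi x}d\xi.\]
Use Lemma \ref{lem:low} for $|z|\le\tau^{-1/2}$. Elsewhere use Lemma \ref{lem:key}, noting that $D(\xi)\ge cn(1-\cos\xi d)\ge c'\xi^2$ for $|\xi|\le\pi/d$. Finally choose $u$ with the sign of $x$.
\end{proof}

\begin{Pro}\label{pro:nec}
Suppose that $|e_N(h)|\le Kn^{-s/2}$ for all $n$ and all $(b,v)$ in a non-degenerate rectangle $I\times J\subset\mathcal R$. Then $\rho_s(h)\le C(K+|h|_q)$ if $N=0$, and $[h]_s\le C(K+|h|_q)$ if $N\ge1$. The constant may depend on the rectangle.
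\end{Pro}
\begin{proof}
Put $K'=K+|h|_q$. It suffices to consider small meshes and large positive frequencies. Given a small $d$, fix $n$ such that $v=d\sqrt n\in J$. As $b$ runs over $I$, the number $\theta=b\sqrt n/d$ runs over an interval of length at least $cn$. By Lemma \ref{lem:local},
\begin{equation}\label{eq:theta}
d\sum_{k\in\Z}(gQ)\big(d(\theta+k)\big)-\int gQ=O(K'd^s).
\end{equation}
For $N=0$ this is the assertion.

Let $N\ge1$. The coefficients of $Q=Q(\cdot\,;\theta)$ are polynomials in $\theta$ of degree less than some $m=m(N)\ge2$. Let $\beta$ be a translate of the $m$-fold convolution of $\ind_{[0,1]}$, supported in the range of $\theta$. Since $\hat\beta$ vanishes to order $m$ on $2\pi\Z\setminus\{0\}$, every polynomial $P$ of degree less than $m$ satisfies
\[\int\beta(\theta)P(\theta)e^{-2\pi\ii\theta}d\theta=0,\qquad\sum_k(\beta P)(y-k)=\int\beta P.\]
Integrate \eqref{eq:theta} against $\beta(\theta)e^{-2\pi\ii\theta}$, and substitute $x=d(\theta+k)$ in the $k^{\rm th}$ term. With $\xi=2\pi/d$ and $\bar Q_j=\int\beta(\theta)Q_j(\cdot\,;\theta)\,d\theta$, we obtain
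\[\hat g(\xi)+\sum_{j=1}^N\widehat{g\bar Q_j}(\xi)=O(K'\xi^{-s}).\]
The $j^{\rm th}$ term is a combination of $\hat g(\xi),\dots,\hat g^{(3j)}(\xi)$ with coefficients $O(\xi^{-j})$. Apply \eqref{eq:landau} with $\eta=\xi^{-1/6}$ and $M$ large. Writing $G(\xi)=\sup_{[\xi,\infty)}|\hat g|$, we find $|\hat g(\xi)|\le C\xi^{-1/2}G(\xi)+CK'\xi^{-s}$ for all large $\xi$. The right side is non-increasing, so it also bounds $G(\xi)$. Hence $G(\xi)\le2CK'\xi^{-s}$ for large $\xi$.
\end{proof}

\begin{Rem}\label{rem:baire}
Under (a), the hypothesis of Proposition \ref{pro:nec} holds on $\mathcal R$ with $K=C\mathcal K(h)$. Under (c), it holds on some rectangle by Baire's theorem, since $e_N(h)$ is then continuous in $(b,v)$ for each $n$.
\end{Rem}

\section{Error estimations}

Until the proof of Theorem \ref{thm:main}, we assume that $|h|_q\le1$ and that $g$ is H\"older of order $\gamma\in(0,1]$ with constant at most one. Rosenthal's inequality gives $\E[(1+|W|)^q]\le C(1+L_q)$, and likewise for $W-X_i$. Thus $|e_N(h)|\le C(1+L)$, and we may assume that $L$, hence $\eps$, is smaller than a suitable constant. Define $T$ and $R$ by
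\[T^{-\gamma}=\eps^{s+1},\qquad e^{-R^2/8}=\eps^{s+1}/T,\]
so that $\log T\asymp\ell$ and $R\asymp\sqrt\ell$. Lemma \ref{lem:key} is available for $|z|\le4R$. Fix a smooth even function $\chi$ with values in $[0,1]$, supported in $[-1,1]$ and equal to one on $[-\frac12,\frac12]$.

\subsection{Concentration of the characteristic function}

Put $c_0=16^{-1/r}$, and let
\[S=\{\xi:D(\xi)\le R^2\},\qquad\Lambda=\{\xi\in S\setminus\{0\}:D'(\xi)=0\}.\]
Both sets are symmetric. We call the points of $\Lambda$ \emph{resonances}.

\begin{Lem}\label{lem:D}
\begin{enumerate}[1)]
\item $\sqrt D$ is subadditive, and $D''\ge\frac12$ on $[-c_0/\eps,c_0/\eps]$.
\item Every point of $S$ is within $3R$ of $\Lambda\cup\{0\}$. Distinct points of $\Lambda\cup\{0\}$ are more than $c_0/\eps$ apart.
\item If $\zeta$ is a sum of $p$ resonances, then $|D'(\zeta)|\le Cp^2\tau R^2$.
\end{enumerate}
\end{Lem}
\begin{proof}
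1) Subadditivity holds because $\sqrt{2D(\xi)}$ is the norm of $e^{\ii\xi x}-1$ in $L^2(\Pi)$. Next, $1-D''(\xi)=\int x^2(1-\cos\xi x)\,\Pi(dx)$. Using either $1-\cos y\le2|y|^r$ or a splitting at $|x|=\tau$, we get
\[0\le1-D''(\xi)\le\min\big(8(\eps|\xi|)^r,\ \tau^2D(\xi)+8\tau^2\big).\]

2) We have $D(v)\le v^2/2$ and, by Cauchy--Schwarz, $|D'|\le\sqrt{2D}$. If $\xi\in S$, then $D\le25R^2$ on $[\xi-4R,\xi+4R]$, so $D''\ge\frac12$ there. Hence $D$ has exactly one critical point in this interval. It is a minimum and lies within $3R$ of $\xi$. Consequently the difference $\zeta$ of two distinct points of $\Lambda\cup\{0\}$ satisfies $|\zeta|>4R$ and $D(\zeta)\le4R^2$. Since $D(v)\ge v^2/4$ for $|v|\le c_0/\eps$, this forces $|\zeta|>c_0/\eps$.

3) Telescoping $\prod_je^{\ii a_j}-1$ shows that $|\sin\sum_1^pa_j-\sum_1^p\sin a_j|\le p\sum_1^p(1-\cos a_j)$. Insert this in $D'(\zeta)=\int x\sin(\zeta x)\,\Pi(dx)$, and use $\int|x|(1-\cos\xi x)\,\Pi(dx)\le\tau D(\xi)+8\tau$.
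\end{proof}

The next lemma is needed only for $N=0$.

\begin{Lem}\label{lem:lattice}
There is $\omega\ge c_0/\eps$ such that every point of $S\cap[-T,T]$ is within $\Theta=C\ell R$ of $\omega\Z$.
\end{Lem}
\begin{proof}
The sets $A_j=\{\xi:|\xi|\le jT,\ D(\xi)\le j^2R^2\}$ satisfy $A_1+A_j\subset A_{j+1}$, and their Lebesgue measures satisfy $1\le|A_j|\le2jT$. So $|A_{j+1}|\le2|A_j|$ for some $j\le C\ell$.

For $x\ne0$, put $n_x(\xi)=|e^{\ii\xi x}-1|/|x|$, and let $\bar n_x$ be its average over $\xi\in A_{j+1}$. Under the probability measure $x^2\Pi(dx)$, the mean of $n_x(\xi)^2$ is $2D(\xi)$ and the mean of $|x|^r$ is at most $4\eps^r$. By Markov's inequality there is $x\ne0$ with $|x|\le\eps/c_0$ and $\bar n_x\le3(j+1)R$. For $\xi\in A_1$, averaging $n_x(\xi)\le n_x(\xi+\eta)+n_x(\eta)$ over $\eta\in A_j$ gives $n_x(\xi)\le4\bar n_x$. Take $\omega=2\pi/|x|$ and note that $\mathrm{dist}(\xi,\omega\Z)\le\frac\pi2n_x(\xi)$.
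\end{proof}

\subsection{Estimations of error terms}

We approximate $1/\phi(x)=\int e^{ux-u^2/2}du$ by
\[w(x)=\int_{-R}^Re^{ux-u^2/2}du,\qquad\text{and put}\quad\psi(x)=w(x)\phi(x)=\int_{-R}^R\phi(x-u)\,du.\]
Thus $h\psi=wg$. By Lemma \ref{lem:key},
\begin{equation}\label{eq:Psi}
\Psi(\xi):=\E_0[w(W)e^{\ii\xi W}]=\int_{-R}^Re^{-u^2/2}F(u+\ii\xi)\,du\quad\text{satisfies}\quad|\Psi|\le4Re^{-D/2}.
\end{equation}

\begin{Pro}\label{pro:high}
For every $s>0$,
\[e_N(h)=\frac1{2\pi}\int_{|\xi|\ge\eps^{-1/2}}\hat g(\xi)\,\chi(\xi/T)\,\Psi(\xi)\,d\xi+O(L).\]
\end{Pro}
\begin{proof}
\emph{Step 1: truncation.} By independence,
\[|\E[h(W)]-\E_0[h(W)]|\le\sum_i\E\big[(1+|X_i|)^q\ind_{\{|X_i|>1\}}\big]\,\E[(1+|W-X_i|)^q]\le CL_q.\]
For a standard normal variable $G$, we have $1-\psi(x)=\proba(|x+G|>R)$. Chernoff's bound with parameters $\pm R/2$ and Lemma \ref{lem:key} show that $\E_0[1-\psi(W)]$ and $\int(1-\psi)\phi$ are at most $4e^{-R^2/4}$. Also $\E_0[h(W)^2]\le C(F(1)+F(-1))\le C$. By Cauchy--Schwarz,
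\begin{equation}\label{eq:tail}
\E_0\big[|h(W)|(1-\psi(W))\big]+\int|g(x)|(1+|x|)^{3N}(1-\psi(x))\,dx\le Ce^{-R^2/8}.
\end{equation}
Hence $\E[h(W)]=\E_0[(wg)(W)]+O(L)$.

Put $\delta=\tau^{1/4}$ and fix an integer $M\ge12(s+1)/r$, so that $\delta^M\le\eps^{s+1}$. Let $\vartheta$ be a smooth even function supported in $[-1,1]$, with integral one and vanishing moments of orders $1,\dots,M-1$. Write $\vartheta_\delta=\delta^{-1}\vartheta(\cdot/\delta)$, $g_0=g*\vartheta_\delta$ and $g_1=g-g_0$.

\emph{Step 2: the smooth part $h_0=wg_0$.} We have $|w^{(j)}|\le R^j/\phi$ with $R\le1/\delta$, and
\[|g_0^{(j)}(x)|\le C_j\delta^{-j}(1+|x|)^qe^{\delta|x|}\phi(x).\]
So $a=h_0/\cosh$ satisfies $\|a^{(j)}\|_{L^1}\le C_j\delta^{-j}$, whence $|\hat a(\xi)|\le C_j(1+\delta|\xi|)^{-j}$ for every $j$. By Fourier inversion, with $z=u+\ii\xi$,
\[\E_0[h_0(W)]-C_N(h_0)=\frac1{4\pi}\sum_{u=\pm1}\int\hat a(\xi)\big(F(z)-e^{z^2/2}p_N(z)\big)\,d\xi.\]
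The range $|z|\le\tau^{-1/2}$ contributes $O(\eps^s)$ by Lemma \ref{lem:low}. Elsewhere the bracket is bounded and $\delta|\xi|\ge\tau^{-1/4}/2$, so that range also contributes $O(\eps^s)$ when $j$ is large.

Furthermore $C_N(h_0)=\int g\cdot\big((\psi Q)*\vartheta_\delta\big)$. The derivatives of $\psi$ are bounded uniformly in $R$, so $(\psi Q)*\vartheta_\delta=\psi Q+O(\delta^M(1+|x|)^{3N})$. With \eqref{eq:tail}, this gives $\E_0[h_0(W)]=C_N(h)+O(\eps^s)$.

\emph{Step 3: the rough part $wg_1$.} Since $g_1$ is H\"older, multiplying $\hat g_1$ by $\chi(\xi/T)$ changes $g_1$ uniformly by $O(T^{-\gamma})$. As $\E_0[w(W)]\le4R$, we get
\[\E_0[(wg_1)(W)]=\frac1{2\pi}\int\hat g(\xi)\big(1-\hat\vartheta(\delta\xi)\big)\chi(\xi/T)\Psi(\xi)\,d\xi+O(\eps^s).\]
For $|\xi|\le\eps^{-1/2}$ the integrand is $O(R|\delta\xi|^Me^{-\xi^2/8})$, by \eqref{eq:Psi} and Lemma \ref{lem:D}. For $|\xi|\ge\eps^{-1/2}$ we have $\delta|\xi|\ge\eps^{-5/12}$, and the rapid decay of $\hat\vartheta$ allows us to delete the term $\hat\vartheta(\delta\xi)$. Both errors are $O(\eps^s)$.
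\end{proof}

\begin{Pro}\label{pro:res}
If $s\ge1$ and $[h]_s\le1$, then
\[e_N(h)=\sum_{\xi\in\Lambda}\chi(\xi/T)\,f(\xi)\,\hat g(\xi)+O(L).\]
\end{Pro}
\begin{proof}
By Lemma \ref{lem:D} and \eqref{eq:Psi}, we may restrict the integral of Proposition \ref{pro:high} to the disjoint intervals $[\xi-3R,\xi+3R]$, where $\xi\in\Lambda$ and $|\xi|\le2T$. The cost is $O(TRe^{-R^2/2})$. For such a $\xi$ and $|v|\le3R$, apply Lemma \ref{lem:key} with $z=u+\ii v$. Since $D'(\xi)=0$,
\[\Psi(\xi+v)=f(\xi)\,e^{-v^2/2}\int_{-R}^Re^{\ii uv}du+O(R\tau^{1/2}e^{-v^2/2})=f(\xi)\hat\psi(v)+O(R\tau^{1/2}e^{-v^2/2}).\]
Also $\chi((\xi+v)/T)=\chi(\xi/T)+O(R/T)$ and $\hat g(\xi+v)=O(|\xi|^{-s})$. Finally, by \eqref{eq:tail},
\[\frac1{2\pi}\int_{-3R}^{3R}\hat g(\xi+v)\hat\psi(v)\,dv=\widehat{g\psi}(\xi)+O(Re^{-9R^2/2})=\hat g(\xi)+O(e^{-R^2/8}).\]
The interval around $\xi$ thus contributes $\chi(\xi/T)f(\xi)\hat g(\xi)+O(\tau^{1/3}|\xi|^{-s}+e^{-R^2/8})$. By the separation of the resonances, these errors add up to $O(\tau^{1/3}\eps^s\ell+Te^{-R^2/8})=O(\eps^s)$.
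\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $s>1$. Lemma \ref{lem:riem} shows that (d) and (e) are equivalent, with comparable norms.

Assume (e). By Lemma \ref{lem:riem}, Proposition \ref{pro:res} applies after dividing $h$ by $C(|h|_q+[h]_s)$. The resonances are $c_0/\eps$-separated, so $\sum_{\xi\in\Lambda}|\xi|^{-s}\le C\eps^s$. Therefore $\mathcal K(h)\le C(|h|_q+[h]_s)$. This gives (a), and also (b), because $L=O(n^{-s/2})$ in the i.i.d.\ case. Clearly (b) implies (c), and (c) implies (e) by Proposition \ref{pro:nec} and Remark \ref{rem:baire}.

Assume (a). Proposition \ref{pro:nec} gives $[h]_s\le C(|h|_q+\mathcal K(h))$, and only continuity remains to be proved. The continuous version $\tilde h$ satisfies (e), hence (a). So $u=h-\tilde h$ satisfies (a), and $C_N(u)=0$. Fix $x$. For large $n$ take summands $Z_{b,v}/\sqrt n$ with $b=x/\sqrt n$, choosing $v$ so that $d=v/\sqrt n$ satisfies \eqref{eq:null}. Then $|u(x)|\,\proba(W=x)=O(n^{-s/2})$, whereas $\proba(W=x)\sim d\phi(x)$ by Lemma \ref{lem:local}. Hence $u(x)=0$.
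\end{proof}

\subsection{The case without correction terms}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Necessity of (d) follows from Proposition \ref{pro:nec} and Remark \ref{rem:baire}. Conversely, normalize $h$ so that the assumptions of this section hold, together with $\rho_s(h)\le1$ and $[h]_s\le1$. Let $\omega$ and $\Theta\ge1$ be given by Lemma \ref{lem:lattice}.

\emph{The case $s<1$.} The function $\sum_{k\ne0}\chi\big((\xi-k\omega)/2\Theta\big)$ takes values in $[0,1]$. It vanishes for $|\xi|\le\eps^{-1/2}$ and equals one on the rest of $S\cap[-T,T]$. By \eqref{eq:Psi}, inserting it in the integral of Proposition \ref{pro:high} costs $O(\eps^s)$. In the $k^{\rm th}$ term substitute $\xi=k\omega_t$, where $\omega_t=\omega+t$. The integral becomes
\[\int_{-2\Theta}^{2\Theta}\sum_{k\ne0}\hat g(k\omega_t)\,\Psi(k\omega_t)\,|k|\,\chi\Big(\frac{kt}{2\Theta}\Big)\chi\Big(\frac{k\omega_t}T\Big)\,dt.\]
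Let $K_t=\min(2\Theta/|t|,\,T/\omega_t)$. The product of the last three factors is $K_t\,\mu_t(k/K_t)$, where $\mu_t(y)=|y|\chi(y)\chi(a_ty)$ and $0\le a_t\le1$. Moreover $\Psi$ is the Fourier transform of a positive measure of mass at most $4R$. By Lemma \ref{lem:riem} 3), the integral is at most
\[CR\,\eps^s\int_{-2\Theta}^{2\Theta}K_t\,dt\le CR\,\eps^s\,\Theta\log T\le C\eps^s\ell^3.\]

\emph{The case $s=1$.} It suffices to prove (a), that is, to show that the sum in Proposition \ref{pro:res} is $O(\eps)$. The resonances in $(0,T]$ can be written $\xi_k$, $k\in B$, where $B$ is a set of integers in $[1,T]$ and $|\xi_k-k\omega|\le\Theta$. We have $|\hat g(\xi_k)|\le C\eps/k$.

Let $K$ be the largest $k\in B$ such that $\#(B\cap[1,k])\ge k/\ell$, with $K=0$ if there is none. If the $j^{\rm th}$ element of $B$ exceeds $K$, then it exceeds $j\ell$. Hence
\[\sum_{k\in B,\ k>K/4}\frac1k\le C+\frac1\ell\sum_{j\le T}\frac1j\le C.\]
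This settles the case $K=0$. Otherwise $\chi(\xi_k/T)=\chi(k/K)=1$ for $k\le K/4$, and by symmetry it suffices to bound
\[\Sigma=2\,\mathrm{Re}\sum_{k\in B}\chi(k/K)f(\xi_k)\hat g(\xi_k).\]

Put $\omega'=\xi_K/K$ and $\theta_k=\xi_k-k\omega'$. Then $\theta_K=0$ and $|\theta_k|\le2\Theta$ for $k\in B\cap[1,K]$. We claim that
\begin{equation}\label{eq:linear}|\theta_k|\le\eps^{1/8}\qquad(k\in B\cap[1,K]).\end{equation}
Suppose that this fails for $k=m$. Let $a=\lceil10\,\Theta\,\eps^{-1/8}\rceil$ and $J=\lceil2\ell\rceil$. For $1\le j\le J$ write $jam=l_jK+n_j$, with $0\le n_j<K$ and $0\le l_j\le ja$. For $k\in B\cap[1,K]$ consider
\[ja\,\xi_m-l_j\xi_K+\xi_k=(n_j+k)\omega'+ja\,\theta_m+\theta_k.\]
There are at least $2K$ pairs $(j,k)$, and fewer than $2K$ possible values of $n_j+k$. So two pairs share this value, and their indices $j$ differ. The difference $\zeta$ of the two corresponding numbers satisfies $6\Theta\le|\zeta|\le(2Ja+4)\Theta\le c_0/\eps$. Hence $|D'(\zeta)|\ge3\Theta$ by Lemma \ref{lem:D} 1). But $\zeta$ is a sum of at most $4Ja+2$ resonances, so Lemma \ref{lem:D} 3) gives $|D'(\zeta)|\le C\eps^{1/12}\ell^6$. This contradiction proves \eqref{eq:linear}.

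By \eqref{eq:landau} with $\eta=\eps^{1/16}$ and $M$ large, $|\hat g'(\xi)|\le C\eps^{-1/16}/\xi$ on $[1,2T]$. Also $|f'|\le1$. Replacing each $\xi_k$ by $k\omega'$ therefore changes $\Sigma$ by $O(\eps^{1/16}\eps\ell)=O(\eps)$.

Now let $1\le k<K$ with $k\notin B$. Then $k\omega'\notin S$. Indeed, otherwise a resonance would lie within $3R$ of $k\omega'$, hence in $(0,T]$, and its index would be $k$ since $|k\omega'-k\omega|\le\Theta$. So $|f(k\omega')|\le e^{-R^2}$, and these terms can be added at negligible cost. We obtain
\[\Sigma=\sum_{k\ne0}\chi(k/K)f(k\omega')\hat g(k\omega')+O(\eps).\]
This is $O(\eps)$ by Lemma \ref{lem:riem} 3), applied to the law of $W$.
\end{proof}

\subsection{Examples}\label{sec:ex}

Let $N\ge1$ and $h\in\mathcal H^N_{\alpha,p}$. Then $|h|_{s+p}<\infty$ and $\int|g^{(N)}(x+t)-g^{(N)}(x)|\,dx=O(|t|^\alpha)$. Taking $t=\pi/\xi$ gives $[h]_s<\infty$. Theorem \ref{thm:main} therefore applies with $q=\max(s+2,s+p)$, instead of the $s+p+2$ moments used in \cite{Ji}.

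Next let $h(x)=\sum_kc_ke^{\ii kx}$ be real, with $c_k=O(|k|^{-s})$ and $s>1$. Then $\hat g(\xi)=\sum_kc_ke^{-(\xi-k)^2/2}$, so (e) holds. In particular, for every choice of signs,
\[h(x)=\sum_{k\ge1}\pm\,k^{-N-\alpha}\cos kx\]
satisfies $|e_N(h)|\le CL_{N+\alpha+2}$. If $\alpha\le1/2$, the coefficients of the $N$ times differentiated series are not square summable. For almost all signs that series is then not the Fourier series of a measure \cite[Ch.~V, \S8]{Zy}. So the expansion with $N$ corrections holds although $h^{(N-1)}$ is not locally of bounded variation.

\begin{Rem}\label{rem:exp}
Proposition 4.8 of \cite{Ji} states the order $n^{-(s+p)/2}$, but the terms estimated in its proof have order $n^{-s/2}$. The extra $p$ cannot be kept: $h(x)=x^{N+3}$ belongs to $\mathcal H^N_{1,2}$, and $e_N(h)=\kappa_{N+3}$ is in general of order $n^{-(N+1)/2}$.
\end{Rem}

\appendix
\section{Proof of Lemmas \ref{lem:low} and \ref{lem:key}}

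Write $F=\prod_iF_i$, where $F_i(z)=\E[e^{zX_i}\ind_{\{|X_i|\le1\}}]$.

\begin{proof}[Proof of Lemma \ref{lem:low}]
Let $\lambda_i^{s+2}=\E[|X_i|^{s+2}]$, so that $\lambda_i\le\tau$. Let $U_i(z)=\sum_{k\le N+2}\E[X_i^k]z^k/k!$. Treating $|X_i|\le1$ and $|X_i|>1$ separately gives $F_i(z)=U_i(z)+O(\lambda_i^{s+2}|z|^{N+3})$.

On the disc $|z|\le1/(2\lambda_i)$ we have $|U_i-1|\le\frac12$. So $\log U_i$ is bounded there, and its Taylor coefficients up to order $N+2$ are those of the cumulant series of $X_i$. For $|z|\le\tau^{-1/2}$, Cauchy's estimates bound the Taylor remainder by $C(\lambda_i|z|)^{N+3}\le C\lambda_i^{s+2}|z|^{N+3}$. In this range $\eps^s|z|^{N+3}$ is small. Summing over $i$,
\[F(z)=\exp\Big(\frac{z^2}2+\sum_{j=1}^N\frac{\kappa_{j+2}}{(j+2)!}z^{j+2}+O(\eps^s|z|^{N+3})\Big).\]
The left side of \eqref{eq:gen} is bounded for $|t|\le1/(\eps|z|^3)$, and this radius is at least $\eps^{-1/2}$. Its value at $t=1$ is therefore $p_N(z)+O((\eps|z|^3)^{N+1})$, which proves the lemma.
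\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Fix $\xi$ and put
\[f_i=\E[e^{\ii\xi X_i}],\qquad D_i=\tfrac12(1-|f_i|^2),\qquad\beta_i=\E[|X_i|^{2+r}],\qquad a_i=D_i+\sigma_i^2+\beta_i/\tau^3.\]
Then $\sum_ia_i\le D(\xi)+2$ and $\sigma_i\le\tau$. Let $m_i=\E[X_ie^{\ii\xi X_i}]$. Taylor's formula gives
\[F_i(z+\ii\xi)=f_i+zm_i+\frac{z^2}2\E[X_i^2e^{\ii\xi X_i}]+O(e^{2|z|}\beta_i).\]
The variable $Y_i=e^{\ii\xi X_i}-f_i$ satisfies $|Y_i|\le2$ and $\E[|Y_i|^2]=2D_i$. Splitting at $|X_i|=\tau$, we get
\[|\E[X_i^2e^{\ii\xi X_i}]-\sigma_i^2f_i|\le\tau\E[|X_iY_i|]+2\beta_i/\tau\le C\tau a_i.\]
Next, $\bar f_im_i=\E[X_ie^{\ii\xi X_i^s}]$. Its imaginary part is $\frac12\E[X_i^s\sin\xi X_i^s]=D_i'$, the derivative of $D_i$ in $\xi$. Since $X_i$ is centered, its real part is $-\E[X_i(1-\cos\xi X_i^s)]$, which has modulus at most $2\tau D_i+2\beta_i/\tau^2\le2\tau a_i$. Also
\[|D_i'|\le|m_i|=|\E[X_iY_i]|\le\sigma_i\sqrt{2D_i}\le\tau.\]
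Hence $m_i=2D_im_i+f_i\bar f_im_i=\ii D_i'f_i+O(\tau a_i)$.

Put $y_i=\ii zD_i'+z^2\sigma_i^2/2$. Then $|y_i|\le1$ and $|y_i|^2\le Ce^{2|z|}\tau^2a_i$. The preceding estimates give $F_i(z+\ii\xi)=f_ie^{y_i}+O(e^{2|z|}\tau a_i)$. Since $|z|\le B\sqrt\ell$, for small $\eps$ we obtain
\[e^{-y_i}F_i(z+\ii\xi)=f_i+\eta_i,\qquad|\eta_i|\le\tau^{2/3}a_i.\]
Finally $|f_i|\le1-D_i$ and $D_i\le\frac12$. Telescoping the product, with $D=D(\xi)$,
\[\Big|\prod_i(f_i+\eta_i)-\prod_if_i\Big|\le\sum_i|\eta_i|\prod_{j\ne i}(|f_j|+|\eta_j|)\le\tau^{2/3}(D+2)\,e^{1/2-D+\tau^{2/3}(D+2)}.\]
This is at most $\tau^{1/2}e^{-D/2}$ for small $\eps$. As $\sum_iy_i=\ii zD'(\xi)+z^2/2$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}

Let $b(x)=(1-|x|)_+$. The error of a Riemann sum of mesh $d$ for a translate of $b(\cdot/\delta)$ is $O(d)$, by bounded variation. It is also $O(d^2/\delta)$, by Poisson summation.

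\begin{proof}[Proof of 1)]
Let $\mathcal X$ be the Banach space of continuous $h$ supported in $[-3,3]$, with norm $\|h\|_\infty+\rho_1(h)$. Let $A\subset[-2,2]$ have $m$ points, no three of which lie in a common progression $a+d\Z$. We first construct $h\ge0$ such that
\begin{equation}\label{eq:A}h\ge1\text{ on }A,\qquad\textstyle\int h\phi\le\frac14,\qquad\|h\|_{\mathcal X}\le C_0,\end{equation}
where $C_0$ is an absolute constant.

Put $g_j=\sum_{y\in A}b((\cdot-y)/\delta_j)$ and $g=\frac1m\sum_{j=1}^mg_j$. Choose $\delta_1\le1/(4m)$ so that the bumps of $g_1$ are disjoint. By compactness, we can choose $\delta_{j+1}\le\delta_j/(4m^2)$ so that a progression of mesh $d\in[\delta_j/m,1]$ meets at most two bumps of $g_{j+1}$. Fix $d\le1$. If $\delta_j\ge md$, the error for $g_j$ is $O(md^2/\delta_j)=O(d)$. For the first $j$ with $\delta_j<md$, it is $O(md)$. For later $j$, the Riemann sum is at most $2d$ and the integral at most $d$. The error for $g$ is thus $O(d)$, and $h=g/\phi$ satisfies \eqref{eq:A}.

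The non-degenerate laws on $[-1,1]$ form a Baire space for the weak topology. For such a law, let $Z$ be its standardization. For fixed $n$, the norm of the functional $h\mapsto e_0(h)$ on $\mathcal X$ is lower semicontinuous in the law. So the set $\mathcal U_n$ where this norm exceeds $1/(5C_0)$ is open.

Consider a law with finitely many atoms, linearly independent over $\mathbb Q$, each of mass at most $1/(4n^2)$. Such laws are dense. Let $A$ be the set of values of $W$ in $[-2,2]$ that arise from $n$ distinct atoms. Then $\proba(W\in A)\ge1-\frac14-\frac18>\frac12$. Three points of $A$ in one progression would give three distinct collinear vectors with coordinates in $\{0,1\}$, which is impossible. By \eqref{eq:A}, the law belongs to $\mathcal U_n$. Hence some law lies in every $\mathcal U_n$, and the Banach--Steinhaus theorem provides $h$.
\end{proof}

\begin{proof}[Proof of 2)]
Let $\gamma=s(1-s)/10$. Let $\mathcal X$ now be the Banach space normed by the sum of $\|h\|_\infty$, $\rho_s(h)$ and the $\gamma$-H\"older constant of $g$. With independent fair signs $\eta_1,\eta_2$, put
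\[Z=(\eta_1+\sqrt2\,\eta_2)/\sqrt3,\qquad Z'=(\sqrt2\,\eta_1-\eta_2)/\sqrt3.\]
By the Banach--Steinhaus theorem, it suffices to show that the functionals $n^{s/2}e_0$ have unbounded norms.

Let $n$ be even and $\lambda=2/\sqrt n$. The normalized sum $(W,W')$ of $n$ copies of $(Z,Z')$ has length $O(1/\lambda)$. It lies in an isometric copy $\Gamma$ of $\lambda\Z^2$. Since $|j^2-2k^2|\ge1$ for integers $j,k$ not both zero, each nonzero $P=(x_P,y_P)\in\Gamma$ satisfies
\begin{equation}\label{eq:dioph}\min(|x_P|,|y_P|)\ge\lambda^2/(3|P|).\end{equation}
Fix a large $M$; all limits below are taken as $n\to\infty$. Put $d_0=\lambda^{3/(1-s)}$, $\delta=d_0^3$, and
\[V(x,y)=\frac1M\chi\Big(\frac xM\Big)\chi\Big(\frac yM\Big)\cos y,\qquad g(x)=\lambda^s\sum_{P\in\Gamma}V(P)\,b\Big(\frac{x-x_P}\delta\Big).\]
There are $O_M(\lambda^{-2})$ bumps. By \eqref{eq:dioph} they are disjoint, and $h=g/\phi$ satisfies $h(W)=\lambda^sV(W,W')/\phi(W)$. Also $\int|g|=O_M(\lambda^{s-2}\delta)=o(d_0)$. The central limit theorem in the plane gives
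\[\lambda^{-s}e_0(h)\longrightarrow\iint V(x,y)\phi(y)\,dx\,dy\ge\tfrac12\]
for large $M$. The norm $\|h\|_\infty$ tends to zero, and so does the H\"older constant, which is at most $2\lambda^s\delta^{-\gamma}$. Since $M$ is arbitrary, it remains to prove that $\limsup\rho_s(h)\le CM^{-s/2}$.

For $d\le d_0$, bounded variation gives $d^{-s}|\Delta_d(a)|=O_M(\lambda^{s-2}d_0^{1-s})=o(1)$. Let $d_0<d\le1$. Call $(j,P)\in\Z\times\Gamma$ a \emph{hit} if $P\in[-M,M]^2$ and $|a+jd-x_P|<\delta$. Distinct hits have distinct $j$ and distinct $P$. For three hits, the vector
\[P=(j_2-j_1)(P_3-P_1)-(j_3-j_1)(P_2-P_1)\]
satisfies $|P|=O_M(1/d)$ and $|x_P|=O_M(\delta/d)$. Since $\delta/d^2\le\lambda^3$, \eqref{eq:dioph} forces $P=0$. So all hits lie in one progression $(j_0,P_0)+t(j_*,P_*)$, $t\in\Z$.

If there is at most one hit, the Riemann sum has modulus at most $d\lambda^s$. Otherwise write $|P_*|=\lambda p$, with $p\ge1$. Comparing two hits shows that $\lambda p\le3M$ and $d\le2\lambda p$. The Riemann sum equals
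\[d\lambda^s\sum_tV(P_0+tP_*)\,b_t,\]
where $b_t$ is the value of $b$ at an affine function of $t$. Counting the terms bounds the sum over $t$ by $C/(\lambda p)$. If $p\le\sqrt M$, then $\lambda/(3p)\le|y_{P_*}|\le1$ by \eqref{eq:dioph}, and Abel summation of the cosine gives the bound $Cp/(M\lambda)$. Therefore
\[d^{-s}|\Delta_d(a)|\le Cp^{-s}\min(1,p^2/M)+o(1)\le CM^{-s/2}+o(1),\]
uniformly in $a$ and $d$.
\end{proof}

\end{document}
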